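\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{claim}{Claim}
\newcommand{\Ex}{\mathbb E}
\newcommand{\eps}{\varepsilon}

\title{An Asymptotic Expansion for the Number of Hamiltonian Cycles in a Boolean Cube}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
It is proved that the logarithm of the number $h_n$ of Hamiltonian cycles in the $n$-dimensional Boolean cube has an asymptotic expansion to all orders in $1/n$. The expansion begins
\[
2^{-n}\ln h_n=\ln n-1+\frac1{6n^2}+\frac1{3n^3}+O(n^{-4}).
\]
\end{abstract}

\section*{Introduction}

The vertices of the Boolean cube $E^n$ are the binary words of length $n$. Two words are joined by an edge of direction $i$ if they differ only in the $i$th coordinate. Let $h_n$ be the number of Hamiltonian cycles in $E^n$.

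The question of how large $h_n$ is goes back to Gilbert \cite{Gil}. Perezhogin and Potapov \cite{PP} proved that
\[
2^{n-1}(\ln n-1+o(1))\le\ln h_n\le2^n(\ln n-1+o(1)).
\]
The best published lower bound known to us is due to Feder and Subi \cite{FS}:
\[
\ln h_n\ge2^n(\ln n-\ln\ln\ln n-O(1)).
\]

Here we determine $2^{-n}\ln h_n$ to within any power of $n$. We show that there are constants $a_2,a_3,\ldots$ such that, for every fixed $K$,
\begin{equation}
2^{-n}\ln h_n=\ln n-1+\sum_{k=2}^{K}\frac{a_k}{n^k}+O(n^{-K-1}).
\label{main}
\end{equation}
We also find $a_2=1/6$ and $a_3=1/3$, which is equivalent to
\begin{equation}
h_n=\Bigl((n-1)\bigl(1-\tfrac2n\bigr)^{n/2-1}\bigl(1+O(n^{-4})\bigr)\Bigr)^{2^n}.
\label{bethe}
\end{equation}
No claim is made that the series converges. For lattices, the leading term and expansions in the inverse degree were predicted by nonrigorous methods in \cite{OID,NC}. A formal expansion for perfect matchings is given in \cite{Fed}.

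The proof has two parts. In Section~2 we convert a typical subgraph with degrees at most $2$ and few components into a Hamiltonian cycle by changing few edges. We use P\'osa's rotations \cite{Posa} and Fink's proof of the Kreweras conjecture \cite{Fink}. In Sections~3--5 we count such subgraphs. Since short cycles must be excluded, estimates for permanents do not suffice. Instead we move unsaturated vertices along alternating paths, as in the Markov chain for matchings \cite{JS}, and prove that correlations decay to every polynomial order.

\section{Preliminaries}

Put $N=2^n$. Throughout, $n$ is large. ``Fixed'' and ``bounded'' mean independent of $n$, and implied constants may depend on fixed parameters. Let $A$ be the adjacency matrix of $E^n$ and $P=A/n$. The characters of degree $s$ are eigenvectors of $P$ with eigenvalue $1-2s/n$. We write $\Gamma(R)$ for the set of neighbors of $R$, and $e(X,Y)$ for the number of edges between $X$ and $Y$. Norms $\|\cdot\|_q$ refer to the uniform probability measure.

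We use four known results.
\begin{itemize}
\item The Fourier part of degree at most $s$ of a function $f$ has $L^2$-norm at most $2^{s/2}\|f\|_{3/2}$ \cite{Bon}. Multiplying by the parity character gives the same bound for degree at least $n-s$.
\item If $R$ consists of a fraction $\mu\le1/2$ of one parity class of $E^d$, then
\begin{equation}
|\Gamma(R)|\ge|R|\bigl(1+c_0\sqrt{\ln(1/\mu)/d}\bigr)
\label{iso}
\end{equation}
with an absolute $c_0>0$. This is the vertex isoperimetric inequality \cite{Tal} in $E^{d-1}$, after one coordinate is deleted.
\item Every perfect matching of the complete graph on $V(E^d)$, $d\ge2$, is completed to a Hamiltonian cycle by a perfect matching of $E^d$ \cite{Fink}.
\item If a graph of maximum degree $\Delta$ is partitioned into classes of size at least $2\Delta$, then some independent set meets every class \cite{Hax}.
\end{itemize}
Each direction used by a cycle occurs on it at least twice. Hence, for bounded $e$, there are $O(n^e)$ connected subgraphs with $e$ edges through a given vertex, and only $O(n^{e-2})$ of them contain a cycle.

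\begin{claim}\label{heat}
If $f$ is supported on $n^{O(1)}$ vertices, then $\|Pf\|_2\le n^{-2/5}\|f\|_2$. Consider a product of boundedly many nonnegative matrices, each with row and column sums at most $2$ and supported on pairs at bounded distance. If $\ell\ge1$ of the factors are entrywise at most $2P$, then every entry of the product is at most $n^{-\ell/3}$. The same holds with $P$ replaced by the random walk in any $d\ge n/2$ directions.
\end{claim}

\begin{proof}
Any $s$ vertices span at most $\frac s2\log_2s$ edges. So the graph induced by the support and its neighbors can be oriented with out-degrees $O(\ln n)$, and its adjacency matrix has norm $O(\sqrt{n\ln n})$. For the product, apply the factors successively to the indicator of a vertex.
\end{proof}

\begin{claim}\label{degen}
For fixed $C$ there is a fixed $b$ such that $e(X,Y)\le b|X|+n^{1/10}|Y|$ whenever $X,Y$ lie in opposite parity classes and $|Y|\le n^C$.
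\end{claim}

\begin{proof}
Otherwise a nonempty subgraph has degrees greater than $b$ in $X$ and greater than $n^{1/10}$ in $Y$. Let $b=2i$ with $i>10C$. At least $(n^{1/10}-b)^i$ paths of this subgraph start at a given vertex of $Y$ and use $b$ distinct directions. At most $b!$ of them have a common end, so $|Y|>n^C$.
\end{proof}

A set in $E^d$ is \emph{$k$-sparse} if every vertex has at most $k$ neighbors in it.

\begin{claim}\label{robust}
Let $d$ be large and let $W\subset E^d$ be $d^{1/5}$-sparse. Then \eqref{iso} holds for $\Gamma(R)\setminus W$ with $c_0/2$ in place of $c_0$. If $W$ has equally many even and odd vertices, then $E^d-W$ has a perfect matching.
\end{claim}

\begin{proof}
Put $k=d^{1/5}$ and $\Delta=|\Gamma(R)|-|R|$. If $r(y)$ is the number of neighbors of $y$ in $R$, then $\Delta=\sum_{y\in\Gamma(R)}(1-r(y)/d)$. So at most $2\Delta$ vertices of $\Gamma(R)$ have $r(y)\le d/(20k)$. At most $\Delta/(5k)$ vertices of $R$ have $d/2$ such neighbors, and these vertices have at most $\Delta/5$ neighbors in $W$.

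Any other $x\in R$ has at least $d^2/(100k)$ vertices of $R$ at distance $2$. By translation, each neighbor of $x$ has as many vertices of $\Gamma(R)$ at distance $2$. A vertex has at most $kd/2$ vertices of $W$ at distance $2$. Therefore
\[
|\Gamma(R)\cap W|\le\Delta/5+50k^2|\Gamma(R)|/d\le\Delta/2,
\]
by \eqref{iso}. Finally, if Hall's condition fails in the balanced graph $E^d-W$, then it fails for a set of at most $2^{d-2}$ vertices in one of the two classes. This is now impossible.
\end{proof}

\begin{claim}\label{lll}
Let $S_i$ be independent random vertex sets of size $n^{O(1)}$. Let $B_v$ be vertex sets covering each vertex $n^{O(1)}$ times, and let $\mu\ge n^{1/20}$ be an integer. Suppose that, for all $i$ and $v$,
\[
\sum_{j\ne i}\Pr(S_i\cap S_j\ne\varnothing)\le\tfrac1{10},\qquad
\sum_j\Pr(S_j\cap B_v\ne\varnothing)\le\mu.
\]
Then, with positive probability, the $S_i$ are disjoint and every $B_v$ meets fewer than $20\mu$ of them.
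\end{claim}

\begin{proof}
The bad events are that two specified sets meet, or that $20\mu$ specified sets meet a specified $B_v$. Give an event involving $s$ sets the weight $2^s$ times its probability. The events involving $S_i$ have total weight at most $0.4+n^{O(1)}(2\mu)^{20\mu}/(20\mu-1)!\le1/2$. The Lov\'asz local lemma \cite{AS} applies with these weights.
\end{proof}

\section{Converting a Partial 2-Factor into a Hamiltonian Cycle}

A \emph{partial 2-factor} is a spanning subgraph $F$ of $E^n$ with degrees at most $2$. A vertex of degree $2-i$ carries $i$ \emph{holes}. Suppose that $x$ carries a hole, $xy\notin F$ and $yx'\in F$. Replacing $yx'$ by $xy$ is a \emph{swap} with \emph{pivot} $y$; it moves the hole to $x'$. If $y$ has degree $2$, or lies on the path containing $x$, then some swap with pivot $y$ creates no cycle.

Fix an integer $K\ge1$, and put $c=\lceil K\log_2n\rceil$ and $d=n-c$. The first $c$ directions are \emph{vertical} and the others are \emph{horizontal}. Vertical directions span \emph{fibers}, and horizontal directions span \emph{layers}. The \emph{bottom} is the layer with all vertical coordinates $0$. Let $x^\downarrow$ be obtained from $x$ by changing its first nonzero vertical coordinate, if there is one.

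Let $W_0$ be the set of vertices $x$ such that $x$ or $x^\downarrow$ lies on a vertical edge of $F$. Let $W$ consist of $W_0$ and its neighbors in $F$. Sparseness is understood within each layer. A vertex is \emph{heavy} if it has more than $n^{1/10}$ horizontal neighbors in $W$.

\begin{lemma}\label{bfs}
For $\Lambda$ a fixed power of $n$ there is a fixed $C$ with the following property. Suppose that no vertex is heavy and that a hole lies outside $W_0$. Allow at most $n^2$ swaps of this hole that add horizontal edges, have pivots outside $W$, and create no cycle of length at most $\Lambda$. Then either the hole can reach at least $2^dn^{-C}$ vertices, or it can be moved and then joined to another hole by an edge subject to the same restrictions.
\end{lemma}

\begin{proof}
Suppose neither alternative holds. Let $R_j$ be the set of positions reachable by at most $j$ swaps, and fix such a sequence of swaps for each $x\in R_j$. The set $R_j$ lies in one parity class of one layer. Let $Y$ be the set of its horizontal neighbors outside $W$. By Claim~\ref{robust},
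\[
|Y|\ge(1+g)|R_j|,\qquad g=\tfrac{c_0}4\sqrt{C\ln n/n}.
\]
We prove by induction that $|R_{j+1}|\ge(1+g/4)|R_j|$ for $j<n^2$, which is impossible.

Every $y\in Y$ is joined to $R_{j+1}$ by an edge of $F$. Indeed, take a neighbor $x\in R_j$. If $y$ was a pivot in the sequence of $x$, use the first edge removed at $y$. Otherwise the edges at $y$ are unchanged. Then either $xy$ is one of them, or a swap with pivot $y$ creates no cycle.

Call an adjacent pair $(x,y)\in R_j\times Y$ \emph{blocked} if $y$ is within distance $\Lambda+1$ in $F$ of a position in the sequence of $x$. If the pair is not blocked, adding $xy$ closes no cycle of length at most $\Lambda$. Then $y$ has two neighbors in $F$, both in $R_{j+1}$. Let $Y'$ consist of those $y$ all of whose pairs are blocked. We obtain
\begin{equation}
\begin{gathered}
2|R_{j+1}|\ge|Y|+|Y\setminus Y'|,\\
d|Y\setminus Y'|\ge(d-n^{1/10})|R_j|-e(R_j,Y').
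\end{gathered}
\label{grow}
\end{equation}

Put $s=\lceil8g^{-1}\ln(n^2\Lambda)\rceil$, and let $R_i=\varnothing$ for $i<0$. By induction $|R_{j-s}|\le|R_j|/(n^2\Lambda)$. So positions in $R_{j-s}$ block at most $|R_j|$ pairs. Each sequence has at most $s$ other positions.

Divide the components of $F$ into arcs of between $\Lambda$ and $2\Lambda$ vertices, leaving shorter components whole. For each $x$, the remaining blocked pairs have $y$ in one of at most $5s$ arcs. Apply Claim~\ref{degen} to the part of $Y'$ in each arc and the vertices $x$ associated with that arc. This gives
\[
e(R_j,Y')\le(5bs+1)|R_j|+n^{1/10}|Y|.
\]
For large $C$ we have $5bs/d\le g/4$, and \eqref{grow} completes the induction.
\end{proof}

\begin{theorem}\label{merge}
For every $K$ there is $K'\ge K$ such that a partial 2-factor with at most $Nn^{-K'}$ components and at most $Nn^{-K'}$ heavy vertices differs from some Hamiltonian cycle in $O(Nn^{-K})$ edges.
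\end{theorem}

\begin{proof}
Put $\ell=27K+12$, $r=20\ell$ and $\Lambda=n^{3r}$, and choose $K'$ large.

\emph{Step 1: cleaning.} Delete an edge from every cycle. Delete all vertical edges in the fibers passing within distance $2$ of a heavy vertex, and then in all fibers containing a hole. Now no vertex is heavy and no hole lies in $W_0$. There are $O(2^cn^{2-K'}N)$ holes.

\emph{Step 2: separating the holes.} Apply Lemma~\ref{bfs} to each hole in turn. Since $K'$ is large, we can either remove it together with another hole, or move it to distance more than $3r$ from all other holes. No edge at $W_0$ changes, so $W$ is preserved.

All cycles are now longer than $\Lambda$. Any $n^{r+2}$ consecutive vertices of a cycle include one at distance more than $r+1$ from all holes. By Haxell's theorem we can delete one edge from each cycle so that any two holes are more than $r$ apart, except for the two ends of a deleted edge. Delete also all edges inside the bottom. The resulting graph $F$ is a union of paths.

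\emph{Step 3: descent.} Consider a hole at $x$ outside the bottom. Choose a horizontal neighbor $y\notin W$ not joined to $x$ in $F$, and make a swap with pivot $y$ that creates no cycle. The hole arrives at a vertex $x'\notin W_0$. If $x'^\downarrow$ is in the bottom, add the edge $x'x'^\downarrow$ and stop. Otherwise make a swap with pivot $x'^\downarrow$ that creates no cycle, and repeat in the new layer.

We do not control which edge a swap removes, so we plan for both possibilities. At every node of the resulting tree of alternatives, choose $y$ independently and uniformly, using $F$ as it is at the start of this step. Let $S_i$ be the set of vertices in the tree of the hole $x_i$, including $x_i$. If the sets $S_i$ are disjoint, all descents can be carried out in turn, and no cycle is created.

The probability that $v\in S_i$ is at most a sum of at most $4c+1$ entries $M(x_i,v)$. Each $M$ is an initial part of a product whose factors are, cyclically, $2P_h$, the adjacency matrix of $F$, a translation, and the adjacency matrix of $F$. Here $P_h$ is the horizontal random walk. These products depend only on the layer of $x_i$. Thus $\sum_{j\ne i}\Pr(S_i\cap S_j\ne\varnothing)$ is bounded by $O(2^cc^2)$ sums of the form
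\[
\sum_{j\ne i}(MM'^{\mathsf T})(x_i,x_j).
\]

If the product has more than $8\ell$ factors, apply Claim~\ref{heat} to the last $8\ell$. At least $\ell$ of them equal $2P_h$, and at most two holes are within their reach from any vertex. The sum is then $O(2^{8c}n^{-\ell/3})$. If the product is shorter, only the other end of a deleted edge can contribute. There are boundedly many such terms, each at most $n^{-1/3}$. The total is $o(1)$.

The same estimate shows that the expected number of sets $S_j$ meeting a given ball of radius $3$ is at most $2+o(1)$. By Claim~\ref{lll} we may take the $S_j$ disjoint, with $O(n^{1/20})$ of them meeting each such ball. A descent adds $O(c^2)$ vertices to $W$, all within distance $2$ of its route. So afterwards $W$ is $2n^{1/10}$-sparse, and all holes are in the bottom.

\emph{Step 4: vertices with two vertical edges.} At each bottom vertex of degree $2$ delete one edge, keeping the old sets $W_0$ and $W$. The new holes outside the bottom lie in $W_0$, and each needs only one stage of descent.

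Their sets $S_i$ have bounded size and cannot contain one another's starting vertices. For any other vertex $v$, sparseness gives $\sum_i\Pr(v\in S_i)=O(cn^{-9/10})$. Apply Claim~\ref{lll}, with $B_v$ the horizontal neighborhood of a bottom vertex $v$. We obtain a union of paths in which all vertices outside the bottom have degree $2$ and all bottom vertices have degree at most $1$. The set $U$ of bottom vertices of degree $1$ is $O(cn^{1/10})$-sparse.

\emph{Step 5: closing the cycle.} Counting degrees shows that $U$ has equally many even and odd vertices. The paths pair off $U$. By Claim~\ref{robust}, the rest of the bottom has a perfect matching, which we add. Fink's theorem, applied to this pairing of the bottom, gives a Hamiltonian cycle of $E^n$.

Altogether we changed $O(2^d+cN/\Lambda+2^cn^{4-K'}N)=O(Nn^{-K})$ edges.
\end{proof}

\section{Upper Bounds for a Random Partial 2-Factor}

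Fix integers $K_1\ge1$ and $L\ge6$. Give each vertex two \emph{ports}. A \emph{link} joins two ports of adjacent vertices. A \emph{configuration} $\omega$ is a set of disjoint links whose projection $F$ to $E^n$ has no double edge and no cycle of length at most $L$. A port on no link is \emph{free}. For $n^{-K_1}\le\eps\le1-n^{-K_1}$ put
\[
w=\frac{1-\eps}{2(n-2)},\qquad\lambda=\frac w{\eps^2},\qquad Z=\sum_\omega\lambda^{|\omega|}.
\]
Choose $\omega$ with probability $\lambda^{|\omega|}/Z$.

A \emph{pattern} $m$ is a set of pairwise disjoint \emph{items}, each a link or a free port. Patterns always have boundedly many items. Let $[m]$ be the indicator that $\omega$ contains $m$. Let $w(m)$ be the product of a factor $w$ for each link and a factor $\eps$ for each free port. Put $\rho(m)=\Ex[m]/w(m)$, and let $D$ be the value of $\rho$ on one free port. A pattern is \emph{admissible} if its links form a configuration.

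For ports $p,q$ outside $m$ we have
\begin{gather}
\rho(m)=\eps\rho(m+p)+w\sum_{q'}\rho(m+pq'),\label{e1}\\
\rho(m+pq)=\rho(m+p+q)-\sum_\gamma w^{|\gamma\setminus m|}\rho\bigl((m\cup\gamma)+p+q\bigr).\label{e2}
\end{gather}
The first sum is over ports $q'$ outside $m$ adjacent to $p$. The second is over paths $\gamma$ of fewer than $L$ links between the vertices of $p$ and $q$; impossible patterns contribute $0$. Identity \eqref{e1} lists the states of $p$, and \eqref{e2} follows by deleting the link $pq$.

Call $\eps$ \emph{regular} if $\operatorname{Var}|\omega|\le N^{3/2}$. Since $d\,\Ex|\omega|/d\ln\lambda=\operatorname{Var}|\omega|$, the irregular values have measure at most $N^{-1/2}$. Until Corollary~\ref{series} we assume that \emph{$\eps$ is regular and $D\le4$}. All estimates are uniform in $\eps$. The letter $\delta$ denotes an arbitrarily small fixed positive number, which may change between formulas.

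\begin{lemma}\label{apriori}
For every pattern, $\rho(m)=O(n^\delta)$.
\end{lemma}

\begin{proof}
In this proof $P$ averages over the $2n$ adjacent ports. Let $M$ exchange linked ports and fix free ports, and let $\zeta$ be the indicator of the free ports. Outside an event of probability $N^{-1/3}$ we have $\|\zeta\|_1\le5\eps$. In that case, for fixed $k\ge2$ and a suitable $t=O(n)$,
\begin{equation}
\|(MP)^t\zeta\|_k\le n^\delta\eps.
\label{hyper}
\end{equation}
To see this, suppose that $f\ge0$, $\|f\|_1\le5\eps$ and $\|f\|_k\ge n^\delta\eps$. Put $\phi=f^{k/2}$. H\"older's inequality gives $\|\phi\|_{3/2}^2\le(5n^{-\delta})^{1/3}\|\phi\|_2^2$. Let $s=\lfloor\frac\delta4\log_2n\rfloor$. By Bonami's inequality, at most half of $\|\phi\|_2^2$ lies on vertex characters of degree at most $s$ or at least $n-s$. Hence
\[
\|MPf\|_k^k\le\|P\phi\|_2^2\le(1-s/n)\|f\|_k^k,
\]
and \eqref{hyper} follows by iteration.

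By \eqref{e2} we may assume that $m$ consists of free ports $p_1,\ldots,p_k$. Put a token on each, and move the tokens in turn for $t$ rounds. A token at $p$ chooses uniformly an adjacent port $q$ that has not been used before and whose vertex is not within distance $L$ of that of $p$ in the current $F$. If $q$ is free, the token moves to $q$. Otherwise the link $p'q$ is replaced by $pq$, and the token moves to $p'$. A port counts as used once it has been chosen or occupied.

Abort if a token becomes adjacent to a port used more than $\ell$ rounds earlier, where $\ell\ge10$ is fixed. Before abortion each move has $2n-O(1)$ choices, and tokens follow links of the initial configuration. By Claim~\ref{heat}, applied to the last $\ell$ rounds, the probability of abortion is $O(n^{3-\ell/3})=o(1)$. Each completed run has probability $O((2n)^{-kt})$.

The final configuration has the same weight as the initial one. In it, the route of each token is a walk counted by $(MP)^t\zeta(p_i)$. The final configuration and the routes determine the run. Thus, by H\"older's inequality and symmetry,
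\[
\Ex[m]=O(1)\,\Ex\prod_i(MP)^t\zeta(p_i)\le O(1)\,\Ex\|(MP)^t\zeta\|_k^k,
\]
where the $L^2$-norm is used if there is only one token. Now apply \eqref{hyper}.
\end{proof}

\begin{lemma}\label{few}
Fix $K$ and an integer $K_2$, and let $L\ge4K_2+2$. The expected numbers of cycles and of heavy vertices of $F$ are $O(Nn^{-K_2})$.
\end{lemma}

\begin{proof}
There are at most $Nn^{-K_2}$ cycles longer than $n^{K_2}$. Given a shorter cycle $C$, delete $r=4K_2+2$ consecutive links from a uniformly chosen directed starting position. Run the token process from the $2r$ freed ports, with $\ell$ large.

With probability $1-o(1)$ no token chooses a port of $C$. In each of the first $\ell$ rounds, the probability of a first such choice, averaged over the starting position, is $O(\|P1_C\|_2/\|1_C\|_2)=o(1)$. In each later round it is $O(n^{K_2-\ell/3})$. Both bounds follow from Claim~\ref{heat}.

The rest of $C$ then survives as a path in the final configuration. There are $O(Nn^{K_2})$ choices for this path and $O(n^{r/2})$ choices for the deleted links. Reversing the process, we bound the expected number of these cycles by
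\[
O(\lambda^rNn^{K_2+r/2})\ \Ex\max_p\bigl((MP)^t\zeta(p)\bigr)^{2r},
\]
where $p$ ranges over a ball of radius $r$. By \eqref{hyper} with large $k$ and Markov's inequality, the expectation is $O(n\eps^{2r})$. Since $\lambda\eps^2=O(1/n)$, the total is $O(Nn^{-K_2})$.

Now fix a vertex $v$. If a horizontal neighbor $y$ lies in $W$, there is a witness: a vertical edge at $y$ or $y^\downarrow$, or a horizontal edge $yx$ together with a vertical edge at $x$ or $x^\downarrow$. The sum of $w^{\#\text{edges}}$ over all possible witnesses is $O(c)$. An edge of $F$ occurs in witnesses for boundedly many $y$. So a heavy $v$ has $\Omega(n^{s/10})$ families of $s$ edge-disjoint witnesses, for each fixed $s$. By Lemma~\ref{apriori}, the expected number of such families is $O(n^\delta c^s)$. Take $s$ large.
\end{proof}

\section{Decay of Correlations}

A \emph{field} is a function $f(\omega,x)=\sum_mc_m[m^x]$, where $m^x$ is the translate of $m$ by the vertex $x$. Its \emph{mass} is $\sum|c_m|w(m)$, for the representation under discussion. Put
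\[
\langle f,g\rangle=\frac1N\,\Ex\sum_xf(x)g(x),\qquad\|f\|^2=\langle f,f\rangle,\qquad\bar f=f-\Ex f.
\]
Write $\eta_{xy}$ for the indicator of $xy\in F$, and $F$ also for the matrix $(\eta_{xy})$. Put $\xi_x=2-\deg_Fx$ and $\hat\xi=\xi/(2\eps)$, so that $\hat\xi$ has mass $1$ and mean $D$. Define
\[
B=\frac{A-F}{n-2},\qquad T=\tfrac12FB,\qquad T_0f=T\bar f.
\]
Thus $T$ steps along an edge of $F$ and then along an edge outside $F$. The operators $F$, $B$, $T$, $T^*$ multiply mass by $O(1)$, since a new link has $O(n)$ choices and weight $O(1/n)$. Also $\|T_0\|\le n/(n-2)$, and
\begin{equation}
T1=1-\eps\hat\xi+\frac{F\xi}{2(n-2)},\qquad T^*1=1+\frac\xi{n-2}-\tfrac12B\xi.
\label{t1}
\end{equation}

For real $j$ consider the following statement.

\smallskip\noindent
$(S_j)$ \emph{There is a fixed $R$ such that $\rho(m_1+m_2)=\rho(m_1)\rho(m_2)+O(n^{-j})$ whenever $m_1$ and $m_2$ are at distance at least $R$.}
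\smallskip

\noindent
The implied constant may depend on the number of items, but $R$ may not. By Lemma~\ref{apriori}, $(S_j)$ holds for $j<0$. We shall deduce $(S_{j+1/10})$ from $(S_j)$.

\begin{lemma}\label{smooth}
Assume $(S_j)$, and let $f$ be a field of mass $1$. For all sufficiently large fixed $a$, depending on $j$, $\delta$ and the number of items, both $\|T_0^af\|$ and $\|T_0^{*a}f\|$ are $O(n^{-j/2+\delta})$.
\end{lemma}

\begin{proof}
We may take $f$ to come from one pattern. Put $f_a=T_0^af$. Then $f_a$ has mass $O(n^\delta)$, and $\|f_a\|=O(n^C)$ with $C$ independent of $a$. By $(S_j)$, the covariance of $f_a(0)$ and $f_a(x)$ is $O(n^{-j+2\delta})$, unless $x$ lies in one of boundedly many balls of radius $\varrho=4a+R$.

A random walk of $2b$ steps ends in a given such ball with probability $O(n^{-(2b-\varrho)/2})$. Indeed, all but $\varrho$ of its directions outside a bounded set must repeat. Hence $\|P^b\bar f_a\|=O(n^{-j/2+\delta})$ for $b=2a+b_0$, where $b_0$ does not depend on $a$. Since $P$ is self-adjoint,
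\[
\|f_{a+1}\|\le2\|P\bar f_a\|+\tfrac3n\|f_a\|\le2\|f_a\|^{1-1/b}\|P^b\bar f_a\|^{1/b}+\tfrac3n\|f_a\|.
\]
Thus $\|f_a\|=O(n^{-j/2+\delta+x_a})$, where $x_0\ge0$ and
\[
x_{a+1}=\max\{(1-1/b)x_a,\ x_a-1\}.
\]
The series $\sum_a1/(2a+b_0)$ diverges, so $x_a\to0$. For $T_0^*$, apply the same argument to $\frac12Ff_a$ at each step.
\end{proof}

Put $U=(1-\eps)(\hat\xi-T\hat\xi)-\eps(1-\eps\hat\xi)$.

\begin{lemma}\label{step}
For fixed $\ell\ge1$ there is a field $J$ of mass $O(n^{-2}+\eps/n)$ with the following property. If adding one edge to $F$ changes a function $g(F,x)$ by at most $G$ in $\sum_x|\cdot|$, then
\[
\langle g,T^\ell U\rangle=\langle g,J\rangle+O(G\eps^{-3}n^{-\ell/3}).
\]
Moreover, $\Ex\,T^\ell U=O(n^{-1+\delta})$ for every fixed $\ell\ge0$.
\end{lemma}

\begin{proof}
Expand $T^\ell$ over walks of $2\ell$ steps whose edges lie alternately in and outside $F$. Such walks never backtrack. In the mass of every term below, each distinct edge contributes a factor $O(1/n)$. Hence all terms whose edges contain a cycle have total mass $O(n^{-2})$, and we put them into $J$.

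Consider a walk that is a path, with last edge $zx\notin F$. Let $y\ne z$ range over the neighbors of $x$, and $x'\ne x$ over the neighbors of $y$. We have
\[
\sum_y(1-\eta_{xy})=n-3+\xi_x,\qquad\sum_y\eta_{xy}=2-\xi_x.
\]
If $xy\notin F$, then also $\xi_y+\sum_{x'}\eta_{yx'}=2$. These identities give
\begin{multline*}
\frac2\eps U(x)=\sum_y\bigl[\lambda(1-\eta_{xy})\xi_x\xi_y-\eta_{xy}\bigr]-2\lambda\xi_x(\xi_x-1)\\
+\lambda\sum_{y,x'}\bigl[(1-\eta_{xy})\eta_{yx'}\xi_x-\eta_{xy}(1-\eta_{yx'})\xi_{x'}\bigr].
\end{multline*}
The middle term contributes mass $O(\eps/n)$ to $J$. In the sums we may assume that the extended walk is a path.

Let $\chi_{xy}$ indicate that adding $xy$ closes a cycle of length at most $L$. Deleting an edge shows that, for every function $H$,
\[
\Ex\,\eta_{xy}H(F)=\lambda\,\Ex\,(1-\eta_{xy})(1-\chi_{xy})\xi_x\xi_yH(F+xy).
\]
Apply this to the factor $\eta_{xy}$ in the first bracket, and to the factors $\eta_{yx'}$ and $\eta_{xy}$ in the second. The indicator of the original walk is unaffected. If we ignore $\chi$ and the change in $g$, each bracket cancels.

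The terms with $\chi$ contain a cycle and go into $J$. For given $x,y,x'$, the change in $g$, summed over the walks ending at $x$, is at most $G\max T^\ell\le Gn^{-\ell/3}$ by Claim~\ref{heat}. The coefficients at each $x$ sum to $O(\eps^{-3})$. This proves the first assertion.

For the second, take $g=1$ and use Lemma~\ref{apriori}. When $\ell=0$ there is no edge $zx$, which adds one term of mass $O(1/n)$.
\end{proof}

Put
\[
\Theta=1-\eps+\eps^2+\eps(1-\eps)D,\qquad\kappa=\frac{1-\eps}\Theta\le1-\eps^2,
\]
and let $v_a=T_0^a\hat\xi$ and $e_a=\Ex v_a$.

\begin{lemma}\label{far}
Assume $(S_j)$. Then $\|v_\ell\|=O(n^{-j/2-1/9})$ for all sufficiently large fixed $\ell$.
\end{lemma}

\begin{proof}
Let $\ell=\ell_0+\ell_1$ and $v=v_\ell$. By \eqref{t1}, $U$ differs from $\Theta(I-\kappa T_0)\hat\xi$ by a constant and a field of mass $O(\eps/n)$. Also
\[
T_0^{\ell_0}U=T^{\ell_0}U-\sum_{a<\ell_0}(\Ex\,T_0^aU)\,T^{\ell_0-a}1.
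\]
The coefficients in this sum are $O(n^{-1+\delta})$ by Lemma~\ref{step}, and $T^b1-1$ has mass $O(\eps)$. The operator $T_0$ annihilates constants.

Apply Lemma~\ref{step} with $\ell_0$ and $g=T_0^{*\ell_1}v$. Here $G=O(1/\eps)$, because all intermediate fields are $O(1/\eps)$ pointwise, and adding an edge changes the entries of $T$ by $O(1)$ in total. Choose $\ell_0$ large, and then $\ell_1$ large enough for Lemma~\ref{smooth}. We obtain
\begin{equation}
\langle v,(I-\kappa T_0)v\rangle=O\bigl((n^{-2}+\eps/n)\,n^{-j/2+\delta}\|v\|+n^{-j-2}\bigr).
\label{energy}
\end{equation}
If $\eps\ge n^{-1/4}$, the left side is at least $\frac12n^{-1/2}\|v\|^2$, and the lemma follows.

Let $\eps<n^{-1/4}$, and let $\Pi$ replace a function by its averages over the two parity classes. The two classes contain equally many free ports, so regularity makes $\|\Pi\bar v_0\|$ exponentially small. Next,
\[
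\Pi v_{a+1}=\Pi\bar v_a+\Pi\bigl((T^*1-1)\bar v_a\bigr).
\]
By \eqref{t1}, the product on the right has mass $O((\eps+1/n)n^\delta)$. By $(S_j)$, a field $f$ of mass $1$ satisfies $\|\Pi\bar f\|=O(n^{-j/2})$. Hence $\|\Pi\bar v\|=O(n^{-j/2-1/4+\delta})$. Moreover, Lemma~\ref{smooth} gives
\[
|e_\ell|=|\langle T^*1-1,\bar v_{\ell-1}\rangle|=O(\sqrt\eps\,n^{-j/2+\delta}).
\]
So $\|\Pi v\|=O(n^{-j/2-1/9})$, and we may assume that $\|\Pi v\|\le\|v\|/100$.

The eigenvalues of $A$ other than $\pm n$ have modulus at most $n-2$. Thus $\|A\bar v\|\le(n-2+0.01)\|v\|$. Put $h=Fv/2$, so that $\|h\|\le\|v\|$. Then
\[
(n-2)\langle v,T_0v\rangle\le\|h\|\,\|A\bar v\|-2\|h\|^2+2\|h\|\,|e_\ell|\le(n-3)\|v\|^2.
\]
The left side of \eqref{energy} is therefore at least $\|v\|^2/n$, and the lemma follows again.
\end{proof}

We now remove one item from a pattern. Let $m$ be admissible, and let $p\notin m$ be a port of a vertex $x$. The computation below discards sums of the form $\sum_Hc_H\rho(m_H)$, which we call \emph{corrections}. They have the following properties.
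\begin{itemize}
\item $H$ is a connected subgraph of bounded size containing $x$, and it indexes boundedly many terms. The pattern $m_H$ differs from $m$ only on $H$. The terms depend only on the items of $m$ that meet $H$.
\item $c_H=O(n^{-e(H)+\delta})$, where $e(H)$ counts the edges of $H$ carrying no link of $m$. Also $\sum|c_H|=O(n^{-1+\delta})$.
\end{itemize}
We write $\approx$ for equality up to a correction.

Corrections arise in four ways: a new path meets itself or $m$; a cycle is closed in \eqref{e2}; $1-\eta$ is replaced by $1$; or $n-2$ is replaced by $n$. In the first two cases there are only $O(n^{e-1})$ graphs with $e(H)=e$. In the last two the coefficient has an extra factor $1/n$. In particular, \eqref{e2} gives
\begin{equation}
\rho(m+pq)\approx\rho(m+p+q)\quad\text{if $m+pq$ is admissible}.
\label{link}
\end{equation}

\begin{lemma}\label{rec}
Assume $(S_j)$, and put $\beta=(\eps+(1-\eps)D)/\Theta-D$. Then
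\[
\rho(m+p)\approx(D+\beta)\rho(m)+O(n^{-j-1/10}).
\]
\end{lemma}

\begin{proof}
Consider paths of $k$ successively adjacent ports starting at $p$, on distinct vertices, and avoiding the vertices of $m$ after the start. Add the ports of such a path to $m$ as free ports. Let $\sigma_k$ be $(2n)^{1-k}$ times the sum of $\rho$ over the resulting patterns, and let $\sigma_0=\rho(m)$.

Extend a path by one port and apply \eqref{e1} there. Together with \eqref{link}, this gives
\[
\sigma_k\approx\eps\sigma_{k+1}+(1-\eps)\sigma_{k+2}.
\]
Put $t_a=(1-\eps)^a\sigma_{2a}$ and $u_a=(1-\eps)^a(\sigma_{2a+1}-D\sigma_{2a})$. The relations for $k=2a$ and $k=2a+1$ yield $u_a\approx\kappa u_{a+1}+\beta t_a$. Hence
\begin{equation}
u_0\approx\kappa^\ell u_\ell+\beta\sum_{a<\ell}\kappa^at_a.
\label{iter}
\end{equation}

For a field $f$ put
\[
\Phi(f)=w(m)^{-1}\,\Ex\Bigl([m]\sum_q[pq]\,(Bf)(q)\Bigr),
\]
where $Bf$ is evaluated at the vertex of $q$. Expanding over walks and using \eqref{link}, we get
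\[
\Phi(T^{a-1}1)\approx t_a,\qquad\Phi(T^{\ell-1}\bar v_0)\approx u_\ell+O(\eps^{-1}n^{\delta-\ell/3}).
\]
The last error comes from walks ending at a free port of $m$, and is bounded by Claim~\ref{heat}. It is absent if $m$ is empty.

Now $\bar v_{\ell-1}=T^{\ell-1}\bar v_0-\sum_{a=1}^{\ell-1}e_aT^{\ell-1-a}1$. By \eqref{iter}, apart from that error,
\begin{equation}
\kappa^\ell\Phi(\bar v_{\ell-1})\approx u_0-\beta t_0-\sum_{a=1}^{\ell-1}(\beta+\kappa^ae_a)\kappa^{\ell-a}t_{\ell-a}.
\label{phi}
\end{equation}
For empty $m$ we have $\Phi(\bar v_{\ell-1})=e_\ell$, $u_0=0$ and $t_0=1$. Induction on $\ell$ shows that $\beta+\kappa^\ell e_\ell$ is a correction for the empty pattern. So the last sum in \eqref{phi} is a correction for every $m$.

Finally, by translation invariance, $\Phi(f)=\langle f',f\rangle$ for a field $f'$ of bounded mass. Therefore
\[
|\Phi(\bar v_{\ell-1})|\le\|T_0^{*a}\bar f'\|\,\|v_{\ell-1-a}\|=O(n^{-j-1/9+\delta})
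\]
for large $a$ and $\ell-a$, by Lemmas~\ref{smooth} and~\ref{far}. Since $u_0=\rho(m+p)-D\rho(m)$, the lemma follows.
\end{proof}

\begin{theorem}\label{decay}
Statement $(S_j)$ holds for every $j$.
\end{theorem}

\begin{proof}
Assume $(S_j)$ with range $R$. Let $m_1,m_2$ be admissible patterns at distance at least $R+s$, where $s=\lceil|j|\rceil+2$. Remove the items of $m_1$ one at a time by \eqref{link} and Lemma~\ref{rec}. Do this both in $m_1+m_2$ and in $m_1$, with the same $\ell$.

A graph $H$ that comes within distance $R$ of $m_2$ contains a path of new edges leading there from $m_1$. This path uses at least $s$ directions from a bounded set. So these graphs have total coefficient $O(n^{-s+\delta})$.

All other terms have the same coefficients in the two computations. By $(S_j)$ they factorize with total error $O(n^{-j-1+\delta})$. The main factor $D+\beta$ is the same in both. This proves $(S_{j+1/10})$ with range $R+s$.
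\end{proof}

\begin{corollary}\label{series}
For every fixed admissible pattern $m$ and every fixed $J$,
\[
\rho(m)=1+\sum_{i=1}^{J-1}\rho_i(m,\eps)n^{-i}+O(n^{-J})
\]
uniformly over regular $\eps$. The $\rho_i$ are rational functions of $\eps$ without poles on $[0,1]$. The assumption $D\le4$ is not needed.
\end{corollary}

\begin{proof}
First assume $D\le4$. By Theorem~\ref{decay}, the error in Lemma~\ref{rec} can be made any power of $n$; we suppress it. The empty pattern gives $\beta\approx0$. So \eqref{link} and Lemma~\ref{rec} give $\rho(m)\approx D^k$, where $k$ is the number of ports of $m$. Then \eqref{e1} gives
\[
(D-1)\bigl(1+(1-\eps)D\bigr)\approx0.
\]
In particular $\rho(m)=1+O(n^{-1+\delta})$.

Group the terms of each correction by permutations of the coordinates not used by $m$. The correction becomes a finite sum. Each term is a rational function of $n$ of order $O(1/n)$, times a polynomial in $\eps$, $1/\Theta$ and values of $\rho$ on fixed patterns. Hence expansions to one order yield expansions to the next. The only denominators are $\Theta$ and $1+(1-\eps)D$, whose leading terms are $1$ and $2-\eps$.

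It remains to justify the assumption. The density $\eps D$ of free ports is at most $1$ and increases with $\eps$. So $D\le4$ for $\eps\ge1/4$. If $D\le2$ at some $\eps'$, then $D\le4$ on $[\eps'/2,\eps']$. Hence $D=1+o(1)\le2$ at the regular points of this interval. Since the irregular values have measure at most $N^{-1/2}$, repeating this covers the whole range.
\end{proof}

\section{The Number of Hamiltonian Cycles in $E^n$}

\begin{theorem}\label{thm:main}
There are constants $a_1,a_2,\ldots$ such that, for every fixed $K$,
\[
2^{-n}\ln h_n=\ln n-1+\sum_{k=1}^Ka_kn^{-k}+O(n^{-K-1}).
\]
\end{theorem}

\begin{proof}
Take $K'$ from Theorem~\ref{merge}, and put $K_1=K'+2$ and $L=4K'+6$. Choose a regular $\eps_0\in[n^{-K'-2},n^{-K'-1}]$, and evaluate $Z$ and $\lambda$ there.

\emph{Upper bound.} Each Hamiltonian cycle is the projection of $2^N$ configurations. So $(2\lambda)^Nh_n\le Z$.

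\emph{Lower bound.} The expected number of path components is $N\eps_0D$. By Lemma~\ref{few} with $K_2=K'+1$, the graph $F$ satisfies the hypotheses of Theorem~\ref{merge} with probability at least $1/2$. Each $F$ has total weight at most $(2\lambda)^N$. Only $\exp O(Nn^{-K}\ln n)$ subgraphs lie within $O(Nn^{-K})$ edges of a given cycle. Consequently,
\begin{equation}
N^{-1}\ln h_n=N^{-1}\ln Z-\ln(2\lambda)+O(n^{-K}\ln n).
\label{hz}
\end{equation}

Let $l$ be a single link. We have
\[
\frac1N\frac{d\ln Z}{d\ln\lambda}=1-\eps D=\frac{n(1-\eps)}{n-2}\rho(l),
\]
and therefore
\[
-\frac d{d\eps}\bigl(N^{-1}\ln Z+2\ln\eps\bigr)=\frac n{n-2}\rho(l)-2D.
\]
The function being differentiated is $O(n^{-K_1})$ at $\eps=1-n^{-K_1}$. Its derivative is always $O(n^{K_1})$, so irregular values contribute negligibly to the integral. Integrating and using \eqref{hz}, we obtain
\begin{equation}
N^{-1}\ln h_n=\ln(n-2)+\int_0^1\Bigl(\frac n{n-2}\rho(l)-2D\Bigr)d\eps+O(n^{-K}\ln n).
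\label{int}
\end{equation}
Here the integrand is replaced by its expansion from Corollary~\ref{series}, whose leading term is $-1$. Since $K$ is arbitrary and asymptotic coefficients are unique, the theorem follows.
\end{proof}

\begin{theorem}
Formula \eqref{bethe} holds. Thus $a_1=0$, $a_2=1/6$ and $a_3=1/3$.
\end{theorem}

\begin{proof}
Put $z=1-\eps$. Since $w$ is divisible by $z$, identities \eqref{e1} and \eqref{e2} determine recursively the Taylor coefficients in $z$ of every $\rho(m)$. These coefficients are bounded rational functions of $n$. The series in Corollary~\ref{series} satisfy the same identities. So they can be found from the formal Taylor series of $\ln Z$ in $z$, by expanding each coefficient in $1/n$.

We compute this series by the loop expansion of Chertkov and Chernyak \cite{CC}. Choose a random subset of the edges at a vertex, giving subsets of sizes $0,1,2$ the weights $1,2x,2x^2$. The total weight is $Q=1+2nx+n(n-1)x^2$. Let $p$ and $p_2$ be the probabilities of containing one and two specified edges. Choose $x$ so that $p/(1-p)=x^2/\lambda$.

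In terms of $X=n\eps x$, this equation reads
\begin{multline*}
X\Bigl(\eps^2+2(1-\tfrac1n)\eps X+(1-\tfrac1n)(1-\tfrac2n)X^2\Bigr)\\
=\frac{n(1-\eps)}{n-2}\Bigl(\eps+(1-\tfrac1n)X\Bigr).
\end{multline*}
At $1/n=0$ it has the simple root $X=1-\eps$ for every $\eps\in[0,1]$. We take this branch, which is analytic in $(\eps,1/n)$ near $[0,1]\times\{0\}$. Put $\Psi=\ln Q+\frac n2\ln(1-p)$.

Choose the subsets independently at all vertices. Let $\eta,\eta'$ indicate whether an edge is chosen at its two ends. The factor
\[
1+\frac{(\eta-p)(\eta'-p)}{p(1-p)}
\]
vanishes unless $\eta=\eta'$. Comparing weights shows that $Ze^{-N\Psi}$ is the expectation of the product of these factors, restricted to outcomes without short cycles.

Expand the product, and impose the restriction by inclusion--exclusion over disjoint \emph{marked} short cycles. A marked edge has the factor $\eta\eta'/p$. We get a sum over subgraphs of minimum degree at least $2$, with weights multiplicative over components. A component with $e$ edges has weight $z^eO(n^{-e})$, coefficientwise. A cycle of length $e$ has weight $\alpha^e$ if unmarked and $-\alpha'^e$ if marked, where
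\[
\alpha=\frac{p_2-p^2}{p(1-p)},\qquad\alpha'=\frac{p_2}p.
\]

The formal logarithm is a sum over families of components with connected union. Suppose that the union has $e$ edges and is not a cycle of length $4$ or $6$. Then at least seven of its edges lie on cycles, so it uses at most $e-4$ directions. Such families contribute $O(n^{-4})$ per vertex. So do families of several components on one cycle. If $\nu_eN$ is the number of $e$-cycles of $E^n$, then, coefficientwise in $z$,
\[
N^{-1}\ln Z=\Psi^*+O(n^{-4}),\qquad\Psi^*=\Psi+\sum_{e=4,6}\nu_e(\alpha^e-\alpha'^e).
\]

The function $\Psi^*+2\ln\eps$ is analytic near $[0,1]\times\{0\}$ and vanishes at $\eps=1$. By analytic continuation of the coefficients, the integral in \eqref{int} equals its value at $\eps=0$, up to $O(n^{-4})$. At $\eps=0$ we have
\[
p=\frac2n,\qquad p_2=\frac2{n(n-1)},\qquad\eps^2Q=\frac{n(n-1)}{(n-2)^2},\qquad\alpha'=-\alpha=\frac1{n-1}.
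\]
The cycle terms cancel, and \eqref{int} with $K=5$ becomes
\begin{align*}
N^{-1}\ln h_n&=\ln(n-1)+\Bigl(\frac n2-1\Bigr)\ln\Bigl(1-\frac2n\Bigr)+O(n^{-4})\\
&=\ln n-1+\frac1{6n^2}+\frac1{3n^3}+O(n^{-4}).\qedhere
\end{align*}
\end{proof}

Together with Theorem~\ref{thm:main}, this proves \eqref{main}.

\end{document}
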